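\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pit}{\pi_1^{\rm top}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn-thm}[thm]{Definition--Theorem}

\begin{document}

\title{Paths on rational curves and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $U$ be a Zariski open subset of a smooth, projective, rationally
connected variety $X$ in characteristic zero. Koll\'ar \cite{Kol00}
proved that the whole fundamental group of $U$ comes from a single
rational curve. This note gives a short proof of his theorem. Its main
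step is to smooth two rational curves which meet at a point.

Over $\C$ the variety $X$ is simply connected, so the fundamental group
of $U$ is normally generated by small loops around the boundary
divisors. It is easy to put such a loop on a rational curve. The
difficulty is to obtain its conjugates. In \cite{Kol00} this is done by
showing that the largest subgroup coming from a very free curve has
finite index, resolving the corresponding branched cover of $X$, and
studying rational curves on the resolution. The simplest proof known to
me is Koll\'ar's second one \cite{Kol03}, which tests the branched cover
against a family of reducible curves instead. Both proofs need the purity
of branch loci and results on fundamental groups of the fibers of
nonproper morphisms. The problem can also be approached through the Runge
type theorems of \cite{Gou12, DGX26, Wu26}, but these rest on the
analysis of nonlinear $\bar\partial$-equations.

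The proof below obtains the conjugates directly and uses none of these
tools. The idea is to replace subgroups of loops by {\it finite sets of
paths}. Call a finite set of homotopy classes of paths from $x$ to $y$
rational if all its members run from $0$ to $\infty$ on one sufficiently
free rational curve. A product of rational sets is rational
(\ref{product.lem}). Since a path is a product of short paths, it follows
that every set with one element is rational (\ref{single.lem}). The
identity
$$
\{\delta\}\cdot\{1,\gamma\}\cdot\{\delta^{-1}\}
=\{1,\delta\gamma\delta^{-1}\}
$$
then shows that the subgroup of those loops $\gamma$ for which
$\{1,\gamma\}$ is rational is {\it normal}.
\medskip

Here is the precise statement. We write $\pi_1$ for the algebraic and
$\pit$ for the topological fundamental group.

\begin{thm}\cite[1.1]{Kol00}\label{main.thm}
Let $X$ be a smooth, projective, rationally connected variety over an
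algebraically closed field $K$ of characteristic zero, and let $x_0$ be a
point of an open subset $U\subset X$. There is a morphism
$\bar f:\p^1\to X$ with $\bar f(0)=x_0$ which has the following
properties.
\begin{enumerate}
\item The restriction of $\bar f$ to $V:=\A^1\cap\bar f^{-1}(U)$ induces
a surjection $\pi_1(V,0)\twoheadrightarrow\pi_1(U,x_0)$.
\item $H^1(\p^1,\bar f^*T_X(-2))=0$.
\item For $\dim X=2$ the map $\bar f$ is an immersion, and for
$\dim X\geq 3$ it is an embedding.
\end{enumerate}
\end{thm}

We first prove the complex case, in the following form.

\begin{thm}\label{paths.thm}
Let $X$ be a smooth, projective, rationally connected variety over $\C$
and $U\subset X$ a Zariski open subset. Let $a_1,\dots,a_r$ be paths in
$U$ from a point $x$ to a point $y$. There are a morphism $f:\p^1\to X$
with
$$
f(0)=x,\quad f(\infty)=y,\quad H^1(\p^1,f^*T_X(-3))=0,
$$
and paths $\alpha_i$ from $0$ to $\infty$ in $f^{-1}(U)$, such that
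$f\circ\alpha_i$ is homotopic to $a_i$ in $U$ with fixed end points.
\end{thm}

Several ingredients come from earlier work. Smoothing unions of free
curves is the technique of \cite{KMM92a}. Using it to merge images of
fundamental groups, and combining this with the simple connectedness of
$X$, is due to \cite{Kol00}. In \cite{Kol03} a curve through $x_0$ is
attached to a curve crossing the boundary; this is the ancestor of our
conjugation step. Campana and Winkelmann \cite[Sec.~9]{CW19} approximate
a real arc by a rational curve by cutting it into short pieces and
smoothing, and (\ref{single.lem}) is a weak, homotopical form of their
result. The two-pointed gluing used in (\ref{product.lem}) also appears,
for another purpose, in \cite[3.3]{Ber26}. What is added here is the
multiplication of finite sets of paths and the normal subgroup that it
produces.

The results of \cite{Kol03} go beyond (\ref{main.thm}): they include
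positive characteristic and give one family of curves for all $U$. See
\cite{Kol15} and \cite[3.2]{TX26} for later developments. These
extensions are not considered here.

\section{Standard facts on rational curves and fundamental groups}

This section lists the results that we quote. A morphism $f:\p^1\to X$ to
a smooth variety is {\it very free} if $H^1(\p^1,f^*T_X(-2))=0$ and
{\it $2$-free} if $H^1(\p^1,f^*T_X(-3))=0$. Equivalently, the summands of
$f^*T_X$ all have degree $\geq 1$, respectively $\geq 2$. Both conditions
are open in families.

\begin{defn-thm}\label{rc.def}
(\cite{KMM92a}, \cite[IV.3.7, IV.3.9]{Kol96})
For a smooth projective variety $X$ over an algebraically closed field of
characteristic zero, the conditions below are equivalent. When they hold,
$X$ is {\it rationally connected}.
\begin{enumerate}
\item There is a very free morphism $\p^1\to X$.
\item Every point of $X$ is in the image of a very free morphism.\qed
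\end{enumerate}
\end{defn-thm}

Composing with a double cover $\p^1\to\p^1$, we see that every point is
then in the image of a $2$-free morphism.

\begin{prop}\label{sc.prop}
{\rm (\cite{Cam91, KMM92b}, see also \cite[4.18]{Deb01})}
If $X$ is a smooth, projective, rationally connected variety over $\C$
then $\pit(X)=1$.\qed
\end{prop}

All our deformations come from the usual smoothness criterion for spaces
of morphisms.

\begin{prop}\label{def.prop}
{\rm (cf.\ \cite[II.1.7]{Kol96}, \cite[2.2]{Kol99})}
Let $X$ be a smooth quasi-projective variety and $S\to T$ a flat
projective family of curves with at worst nodes. Let $Z\subset S$ be a
closed subscheme which is finite and flat over $T$ and avoids the nodes.
If $f:S_t\to X$ satisfies $H^1(S_t,f^*T_X(-Z_t))=0$, then the restriction
morphism
$$
\Hom_T(S,X\times T)\to\Hom_T(Z,X\times T)
$$
is smooth at $[f]$.\qed
\end{prop}

Over $\C$ the restriction morphism is therefore open near $[f]$ and has a
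local holomorphic section through $[f]$. Except in (\ref{product.lem}),
$T$ will be a point and $S=\p^1$.

\begin{say}[Meridians]\label{merid.say}
Let $X$ be a smooth complex variety and $U\subset X$ a nonempty Zariski
open subset. Let $D$ be an irreducible component of $X\setminus U$ of
codimension $1$. Take a small holomorphic disc which crosses $D$
transversally at a smooth point of $X\setminus U$. Its boundary, joined
to the base point by any path in $U$, is a {\it meridian} of $D$. We use
two elementary facts.
\begin{enumerate}
\item $\pit(U)$ is finitely generated.
\item A normal subgroup of $\pit(U)$ which contains one meridian of each
$D$ contains the kernel of $\pit(U)\to\pit(X)$.
\end{enumerate}
The first holds since $U$ has the homotopy type of a finite complex. For
the second, a null homotopy in $X$ which is in general position writes a
loop as a product of meridians and their inverses. The meridians of $D$
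are all conjugate, since $D\setminus\operatorname{Sing}(X\setminus U)$ is
connected.
\end{say}

\begin{say}[Change of field]\label{field.say}
The algebraic fundamental group of a smooth complex variety is the
profinite completion of $\pit$ \cite[XII.5.2]{SGA1}. The algebraic
fundamental group of a smooth variety does not change under an extension
of algebraically closed fields of characteristic zero
\cite[XIII.4.6]{SGA1}.
\end{say}

\section{Paths on rational curves}

In this section $X$ and $U$ are as in (\ref{paths.thm}). A {\it class} is
a homotopy class, with fixed end points, of paths in $U$. Paths are
composed from left to right.

\begin{defn}\label{rational.defn}
Let $A$ be a nonempty finite set of classes from $x$ to $y$. A morphism
$f:\p^1\to X$ {\it carries} $A$ if $f(0)=x$, $f(\infty)=y$, and every
element of $A$ is the class of $f\circ\alpha$ for some path $\alpha$ from
$0$ to $\infty$ in $f^{-1}(U)$. We call $A$ {\it rational} if it is
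carried by a $2$-free morphism.
\end{defn}

A nonempty subset of a rational set is rational. If $f(u)$ carries $A$
then $f(1/u)$ carries $A^{-1}:=\{a^{-1}:a\in A\}$, so the inverse of a
rational set is rational too.

\begin{lem}\label{product.lem}
Let $A$ be a rational set of classes from $x$ to $y$ and $B$ a rational
set of classes from $y$ to $z$. Then $AB:=\{ab:a\in A,\ b\in B\}$ is
rational.
\end{lem}

Proof. Let $f$ and $g$ be $2$-free morphisms carrying $A$ and $B$. Let
$S\subset\p^1_u\times\p^1_v\times\A^1_t$ be the closure of $(v=tu)$. It
is a smooth surface; let $\tau:S\to\A^1$ be the last projection. For
$t\neq0$ the coordinate $u$ identifies the fiber $S_t$ with $\p^1$. The
fiber $S_0$ consists of the lines $(v=0)$ and $(u=\infty)$, meeting in a
node. There are two sections $p_t:=(0,0,t)$ and $q_t:=(\infty,\infty,t)$.

Define $F_0:S_0\to X$ to be $f(u)$ on the first line and $g(v)$ on the
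second. Restriction to the first line gives exact sequences
$$
0\to g^*T_X(-2)\to F_0^*T_X(-jp_0-q_0)\to f^*T_X(-j)\to0,
$$
so the middle term has no $H^1$ for $j=1,2$. By the case $j=1$ and
(\ref{def.prop}), applied to the union of the two sections, $F_0$ extends
over a small disc $\Delta\ni 0$ to a holomorphic map
$$
F:\tau^{-1}(\Delta)\to X\qtq{with}F(p_t)=x,\quad F(q_t)=z.
$$
By the case $j=2$ and semicontinuity, $F_t:=F|_{S_t}$ is $2$-free for
small $t\neq0$. Since $AB$ is finite, it remains to show that each $ab$
is carried by $F_t$ for all small $t\neq0$.

The class $ab$ is the image of a path $\gamma$ from $p_0$ to $q_0$ in
$S_0\cap F^{-1}(U)$. Every point of $\gamma$ is the center of a
coordinate bidisc $Q\subset F^{-1}(U)$ on which $\tau$ is either
$(s_1,s_2)\mapsto s_1$ or $(s_1,s_2)\mapsto s_1s_2$. For small $t\neq 0$
the intersection $Q\cap S_t$ is a disc or an annulus, hence connected.
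Cut $\gamma$ at points $p_0=c_0,c_1,\dots,c_m=q_0$ so that its $i$th
piece lies in such a bidisc $Q_i$.

Let $t\neq0$ be small. As $\tau$ is an open map, for $0<i<m$ there is a
path in $Q_i\cap Q_{i+1}$ from $c_i$ to some $c'_i\in S_t$. Move $c_0$ to
$c'_0:=p_t$ inside $Q_1$, and $c_m$ to $c'_m:=q_t$ inside $Q_m$, along
the two sections. Joining each $c'_{i-1}$ to $c'_i$ inside $Q_i\cap S_t$,
we get a path $\gamma'$ from $p_t$ to $q_t$ in $S_t\cap F^{-1}(U)$. The
$Q_i$ are simply connected, so $\gamma$ and $\gamma'$ are homotopic in
$F^{-1}(U)$, with the end points moving along the sections. The map $F$
is constant on each section, hence $F\circ\gamma'$ has class $ab$.\qed

\begin{lem}\label{single.lem}
For every class $a$ the set $\{a\}$ is rational.
\end{lem}

Proof. By compactness of the interval and (\ref{product.lem}), it
suffices to find a neighborhood $\Omega\subset U$ of any given $x\in U$
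such that the assertion holds for all paths in $\Omega$.

Take a $2$-free $f$ with $f(\infty)=x$. The set $f^{-1}(U)$ is the
complement of finitely many points. After a translation we may assume
that it contains $0$, and we fix a path $\alpha$ in it from $0$ to
$\infty$. By (\ref{def.prop}) with $Z=\{0,\infty\}$, there is a
holomorphic family of morphisms $f_y$, with $y$ in a neighborhood
$\Omega$ of $x$, such that
$$
f_x=f,\quad f_y(0)=f(0)\qtq{and}f_y(\infty)=y.
$$
Shrink $\Omega$ so that every $f_y$ is $2$-free and maps $\alpha$ into
$U$. Let $a_y$ be the class of $f_y\circ\alpha$. Then $\{a_y\}$ is
rational by definition.

If $\gamma$ is a path in $\Omega$ from $y$ to $y'$, the square
$(s,s')\mapsto f_{\gamma(s)}(\alpha(s'))$ shows that $\gamma$ has class
$a_y^{-1}a_{y'}$. We conclude by (\ref{product.lem}).\qed

\section{Proof of the theorems}

\begin{say}[Proof of (\ref{paths.thm})]\label{pf.paths}
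Set
$$
N:=\{\gamma\in\pit(U,x):\ \{1,\gamma\}\mbox{ is rational}\}.
$$
By (\ref{single.lem}), $1\in N$. For $\gamma_1,\gamma_2\in N$ and
$\delta\in\pit(U,x)$ we have
$$
\{1,\gamma_1\gamma_2^{-1}\}\subset\{1,\gamma_1\}\{1,\gamma_2\}^{-1}
\qtq{and}
\{1,\delta\gamma_1\delta^{-1}\}=\{\delta\}\{1,\gamma_1\}\{\delta^{-1}\}.
$$
Thus $N$ is a normal subgroup, by (\ref{product.lem}) and
(\ref{single.lem}).

Next we show that $N$ contains a meridian of each codimension $1$
component $D$ of $X\setminus U$. Pick a smooth point $w\in D$ of
$X\setminus U$ and a $2$-free $g$ with $g(1)=w$. By (\ref{def.prop}) with
$Z$ the double point at $1$, we can perturb $g'(1)$ arbitrarily while
keeping $g(1)=w$. So we may assume that $g$ crosses $D$ transversally at
$1$. Then $g^{-1}(U)$ is nonempty, and after a change of coordinate
fixing $1$ it contains $0$ and $\infty$.

In $g^{-1}(U)$ take a path from $0$ to $\infty$, and a loop which goes
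from $0$ to a point near $1$, circles $1$ once and returns the same way.
Let $b$ and $\mu$ be the classes of their images. Then $g$ carries
$\{b,\mu b\}$. For any class $\delta$ from $x$ to $g(0)$ the set
$$
\{\delta\}\{b,\mu b\}\{b^{-1}\delta^{-1}\}=\{1,\delta\mu\delta^{-1}\}
$$
is therefore rational, and $\delta\mu\delta^{-1}\in N$ is a meridian of
$D$.

Now (\ref{merid.say}.2) and (\ref{sc.prop}) give $N=\pit(U,x)$. Writing
$a_i$ also for the class of $a_i$, we conclude that
$$
\{1,a_2a_1^{-1}\}\cdots\{1,a_ra_1^{-1}\}\,\{a_1\}
$$
is rational. This set contains $a_1,\dots,a_r$.\qed
\end{say}

\begin{say}[Proof of (\ref{main.thm})]\label{pf.main}
Choose a countable algebraically closed subfield $k\subset K$ over which
$X$, $U$, $x_0$ and one very free morphism are defined. Regard these as
objects over $k$ and embed $k$ into $\C$. Then $X_\C$ is rationally
connected by (\ref{rc.def}.1).

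Let $\gamma_1,\dots,\gamma_r$ generate $\pit(U_\C,x_0)$. Apply
(\ref{paths.thm}) with $x=y=x_0$ to $1,\gamma_1,\dots,\gamma_r$. We get a
$2$-free morphism $f$ and paths $\alpha_0,\alpha_1,\dots,\alpha_r$. The
$\alpha_i\alpha_0^{-1}$ are loops at $0$ which map to the $\gamma_i$, so
$$
\pit(f^{-1}(U_\C),0)\to\pit(U_\C,x_0)\qtq{is onto.}\eqno{(*)}
$$
It remains to perturb $f$ so that it satisfies (\ref{main.thm}.3) and is
defined over $k$.

The $k$-scheme of $2$-free morphisms sending $0$ to $x_0$ is smooth by
(\ref{def.prop}). Let $M$ be its component with $[f]\in M(\C)$. Under a
small deformation of $f$ in $M(\C)$, the images of the loops
$\alpha_i\alpha_0^{-1}$ stay in $U_\C$ and keep their classes. Hence
$(*)$ holds on a Euclidean neighborhood $\Omega\subset M(\C)$ of $[f]$.

For (\ref{main.thm}.3) we make the usual dimension count (cf.\
\cite[II.3.14]{Kol96}). A morphism from $\p^1$ fails to be an embedding,
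respectively an immersion, exactly when it is constant on some subscheme,
respectively nonreduced subscheme, $Z$ of length $2$. For fixed $Z$ apply
(\ref{def.prop}) to $Z\cup\{0\}$, which has length at most $3$. It shows
that being constant on $Z$ is a condition of codimension at least
$\dim X$ on $M$. The subschemes $Z$ depend on two parameters and the
nonreduced ones on one. So (\ref{main.thm}.3) holds outside a proper
closed subvariety of $M$, and we remove this from $\Omega$.

Finally, $M(k)$ is dense in $M(\C)$ in the Euclidean topology. Indeed,
$M$ is locally \'etale over an affine space, and $k$ is algebraically
closed and dense in $\C$. Choose $[\bar f]\in M(k)\cap\Omega$. It
satisfies (\ref{main.thm}.2) and (\ref{main.thm}.3). Deleting the point
$\infty$ from the source does not affect $(*)$. By (\ref{field.say}) we
obtain (\ref{main.thm}.1) over $\C$, hence over $k$, hence over $K$.\qed
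\end{say}

\begin{exmp}
Knowing that single classes are rational does not by itself put any loop
on a rational curve; this is why we work with the sets $\{1,\gamma\}$.
Let $\sigma$ be the involution $\operatorname{diag}(1,1,-1,-1)$ of
$\p^3$, let $Y$ be the complement of its two fixed lines, and set
$X=U=Y/\sigma$. This $X$ is not projective, but the lines in $Y$ give
very free curves through all of its points, which is all that Section 3
uses. Here $\pit(X)=\{1,\sigma\}$, and both $\{1\}$ and $\{\sigma\}$ are
rational. The set $\{1,\sigma\}$ is not, since $\p^1$ is simply
connected. Thus (\ref{sc.prop}) is needed in (\ref{pf.paths}), as it is
in \cite{Kol00} and \cite{Kol03}.
\end{exmp}

\end{document}
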